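\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\Conn}{\mathsf{Conn}}
\newcommand{\Wr}{\mathsf{Wr}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\rad}{rad}

\title{Abelianisation of Logarithmic $\sltwo$-Connections\\ via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nikolaev's equivalence between transverse logarithmic
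$\sltwo$-connections on a curve and odd abelian connections on a spectral double
cover. Both kinds of connection reduce to the same data: a line bundle with
connection on the basins of the sinks of the horizontal flow, and a skew pairing.
Each is rebuilt from these data by a single gluing over two open sets.
\end{abstract}

\tableofcontents

\section{Introduction}

Abelianisation describes a rank-two connection on a Riemann surface $X$ by a
rank-one connection on a double cover $\Sigma\to X$. For logarithmic
$\sltwo$-connections with generic residues, Nikolaev \cite{N} proved that this
description is an equivalence of categories. The purpose of this paper is to
give a simpler proof of that theorem.

\paragraph{Main result.}
Let $\phi$ be a quadratic differential on $X$ with double poles of generic
residue along a finite set $D$, with simple zeros, and with no saddle
trajectories. Let $\pi:\Sigma\to X$ be its spectral curve, $\sigma$ the covering
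involution, $R$ the ramification divisor and $\Gamma$ the Stokes graph.
Theorem~\ref{main} is the equivalence
\[
\left\{\begin{array}{c}
\text{$\Gamma$-transverse logarithmic}\\
\text{$\sltwo$-connections on $(X,D)$}
\end{array}\right\}
\ \simeq\
\left\{\begin{array}{c}
\text{odd logarithmic abelian}\\
\text{connections on $(\Sigma,\pi^{-1}(D)\cup R)$}
\end{array}\right\},
\]
where the residues on both sides are prescribed by $\phi$.

An object on either side carries a skew pairing: the determinant on the left,
and the odd structure on the right. Our proof uses this pairing as the gluing
datum. Let $W^-\subset\Sigma$ be the set of points which the horizontal flow
carries to a sink. An object on either side gives a line bundle $\Lambda$ with
connection on $W^-$, and a skew pairing $w$ between $\Lambda$ and
$\sigma^*\Lambda$ on $W^-\cap\sigma W^-$. We call $(\Lambda,w)$ a
\emph{Wronskian datum}. Nothing is lost in passing to it, for two reasons.
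\begin{itemize}
\item The sets $W^-$ and $\sigma W^-$ cover $\Sigma\setminus R$, and $w$ glues
$\Lambda$ to $\sigma^*\Lambda^\vee$. This recovers the odd connection.
\item Around a branch point, $\Lambda$ supplies three lines and $w$ supplies an
alternating form on their direct sum. A nonzero alternating form in dimension
three has rank two, so the quotient by its radical is a symplectic plane. This
recovers the $\sltwo$-connection.
\end{itemize}
The proof occupies \S\S\ref{s:data}--\ref{s:rank2}. It quotes two classical
facts, both already needed to formulate the theorem: the normal form at a
nonresonant simple pole, and the decomposition of $X$ into horizontal strips.

\paragraph{Context: spectral networks and triangulations.}
Nonabelianisation is due to Gaiotto--Moore--Neitzke \cite{GMN2}, and
Hollands--Neitzke \cite{HN} worked out the $\mathrm{SL}_2$ case, including the
equivariance condition that becomes the odd structure. In these papers and in
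\cite{N}, one pushes the line bundle forward, reglues it by unipotent matrices
along the Stokes rays, and verifies that the monodromy at the branch points
cancels. Nikolaev organises the matrices into the Voros cocycle, whose entries
are parallel transports along detour paths. None of these steps is used in our
proof. We recover the formula for the cocycle afterwards, in \S\ref{s:voros}.
For reductive groups see \cite{IM}, and for closed surfaces see \cite{F,HM}.

Several ideas below are borrowed. The closest earlier argument is that of
Goncharov--Kontsevich \cite[\S1.1]{GK}, who identify generic framed
$\mathrm{GL}_m$-local systems with flat line bundles on a bipartite graph. For
$m=2$ they rebuild the plane over a triangle as a quotient of a sum of three
lines, and our plane is this quotient. In their construction the line of
relations is part of the data, and there is no condition on the determinant. To
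deduce Nikolaev's theorem from theirs, one must still pass to $\Sigma$ with
monodromy $-1$ along $R$, and match trivialisations of the determinant with odd
structures. Taking the relations to be the radical of $w$ makes both steps
unnecessary.

Kineider--Rogozinnikov \cite{KR}, working with twisted local systems, abelianise
by gluing the framing line around sinks to the quotient line around sources. Our
cover of $\Sigma\setminus R$ is the same as theirs; their inverse construction
uses path lifting. Recording a rank-two local system by determinants along the
edges of a triangulation goes back to Penner's $\lambda$-lengths \cite{P} and
the $\mathcal{A}$-coordinates of Fock--Goncharov \cite{FG}; see also
\cite{GMN1}. A Wronskian datum is a version of these coordinates in which the
decorating vectors have monodromy. What we add is the observation that these
data are directly equivalent to each side of Nikolaev's theorem, so that the
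two sides never have to be compared with each other.

\paragraph{Outlook.}
The argument relies on the determinant being a bilinear form, so it is special
to rank two. As in \cite{N}, resonant residues and saddle trajectories are
excluded.

\paragraph{Content.}
Section~\ref{s:setup} defines the two categories and two open covers.
Section~\ref{s:ab} proves Theorem~\ref{main}. Its last subsection, which is not
needed for the proof, identifies our equivalence with Nikolaev's and lists the
isomorphism classes.

\section{Logarithmic Connections and Spectral Curves}\label{s:setup}

Let $X$ be a compact connected Riemann surface of genus $g$, and let
$D\subset X$ be a nonempty finite set with $|D|>2-2g$. For each $p\in D$ fix
$\lambda_p\in\CC$ with
\[
\operatorname{Re}\lambda_p>0,\qquad 2\lambda_p\notin\ZZ .
\]
The numbers $\lambda_p^2$ are the \emph{generic residue data} of \cite{N}. All
bundles are holomorphic and carry connections, which we usually omit from the
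notation. A map is \emph{flat} if it commutes with the connections, and a
subbundle is \emph{flat} if the connection preserves it.

\subsection{Logarithmic Connections and Levelt Lines}

The \emph{exponents} of a logarithmic connection at a pole are the eigenvalues
of its residue. Let $\rho_1,\dots,\rho_n\in\CC$, where either $n=1$, or $n=2$
and $\rho_1-\rho_2\notin\ZZ$. The classical normal form theorem \cite[\S5]{W}
says that a rank-$n$ logarithmic connection with these exponents at $z=0$ is
isomorphic near $0$ to
\begin{equation}\label{normal}
\bigoplus_{k=1}^n\big(\cO,\ d+\rho_k\,dz/z\big).
\end{equation}
The $k$-th summand has flat section $z^{-\rho_k}$, so it is the eigenline of the
local monodromy with eigenvalue $e^{-2\pi i\rho_k}$. We use the following
standard consequence, a special case of Deligne's extension \cite{D}.

\begin{lem}[extension over a pole]\label{ext}
Let $\rho_1,\dots,\rho_n$ be as above.
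\begin{enumerate}
\item A rank-$n$ connection on a punctured disc whose monodromy has eigenvalues
$e^{-2\pi i\rho_k}$ extends to a logarithmic connection with exponents $\rho_k$.
\item If two logarithmic connections on a disc both have exponents $\rho_k$ at
the centre, then every flat isomorphism between them over the punctured disc
extends to an isomorphism over the disc.
\end{enumerate}
In particular, the extension in (1) is unique up to unique isomorphism, and is
functorial.
\end{lem}

\begin{proof}
In (1) the monodromy is diagonalisable, so the connection is isomorphic to the
restriction of \eqref{normal}. In (2), put both connections in the form
\eqref{normal}. The entries of a flat map are then $c_{lk}z^{\rho_k-\rho_l}$
with $c_{lk}\in\CC$. They are single-valued, so $c_{lk}=0$ for $k\ne l$, and the
map is a constant invertible matrix.
\end{proof}

\begin{defn}
An \emph{$\sltwo$-connection} is a rank-two bundle $\cE$ on $X$ with a
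logarithmic connection on $(X,D)$ having exponents $\pm\lambda_p$ at each
$p\in D$, together with a flat isomorphism $M:\det\cE\iso\cO_X$. We view $M$ as
a symplectic form on $\cE$. Morphisms are flat maps preserving $M$.
\end{defn}

The \emph{Levelt line} of $\cE$ near $p$ is the summand of \eqref{normal} with
exponent $-\lambda_p$. Away from $p$ it is the monodromy eigenline with
eigenvalue $e^{2\pi i\lambda_p}$. Morphisms therefore preserve it.

\subsection{The Spectral Curve and Odd Connections}

Fix a meromorphic quadratic differential $\phi$ on $X$, holomorphic off $D$,
with leading term $\lambda_p^2\,dz^2/z^2$ at each $p\in D$. Assume that its
zeros are simple and that it is \emph{saddle-free}: no horizontal trajectory has
a zero at both ends. The set $B$ of zeros has $2|D|+4g-4>0$ elements.

The \emph{spectral curve} $\pi:\Sigma\to X$ is the double cover, branched over
$B$, on which $\phi$ has a square root $\eta$. Write $\sigma$ for its
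involution, so that $\sigma^*\eta=-\eta$, and put $R=\pi^{-1}(B)$. A point
$p\in D$ has two preimages $p_\pm$, labelled so that $\eta$ has residue
$\pm\lambda_p$ at $p_\pm$. The points $p_-$ are the \emph{sinks} and form a set
$C^-$. The points $p_+$ are the \emph{sources} and form a set $C^+$.

Sections of $\cO_\Sigma(R)$ are meromorphic functions, so $d$ is a logarithmic
connection on this bundle, with residue $-1$ along $R$.

\begin{defn}
An \emph{odd connection} is a line bundle $\cL$ on $\Sigma$ with a logarithmic
connection on $(\Sigma,C^-\cup C^+\cup R)$, having residue $\pm\lambda_p$ at
$p_\pm$ and $-\frac12$ along $R$, together with a flat isomorphism
$\mu:\cL\otimes\sigma^*\cL\iso\cO_\Sigma(R)$ which is \emph{skew}:
\[
\mu(u,v)=-\mu(v,u)\qquad(x\notin R,\ u\in\cL_x,\ v\in\cL_{\sigma x}).
\]
Morphisms are flat maps preserving $\mu$. We denote this category by
$\Conn^1_\Sigma$.
\end{defn}

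Morphisms of $\sltwo$-connections and of odd connections are invertible, since
they preserve a nondegenerate pairing.

\subsection{The Stokes Graph and Two Open Covers}\label{s:covers}

Three horizontal trajectories leave each zero of $\phi$. They are the
\emph{Stokes rays}, and together with $B\cup D$ they form the \emph{Stokes
graph} $\Gamma$. We use the horizontal strip decomposition
(\cite{S}; \cite[\S3, especially Lemma 3.1]{BS}), which under our hypotheses
says the following.
\begin{quote}
Every Stokes ray ends at a point of $D$. The open set $S=X\setminus\Gamma$ has
finitely many components, each mapped biholomorphically by a branch of
$\int\!\sqrt\phi$ onto a strip $\RR\times(0,h)$. Each end of a strip tends to a
point of $D$. Each of its two boundary lines consists of one zero and two
consecutive Stokes rays from that zero.
\end{quote}
The two poles of a strip may coincide, and so may its two zeros. Put
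$\tS=\pi^{-1}(S)$.

\paragraph{The cover of $\Sigma\setminus R$.}
The \emph{horizontal flow} is the flow of the vector field $1/\eta$ on
$\Sigma\setminus R$. In a coordinate at $p_\pm$ with $\eta=\pm\lambda_p\,dz/z$,
it is $z\mapsto e^{\pm t/\lambda_p}z$. Hence sinks attract and sources repel,
and every flow line in $\tS$ runs from a source to a sink. A Stokes ray $\alpha$
has two lifts: $\alpha_-$ runs from $R$ to a sink, and
$\alpha_+=\sigma(\alpha_-)$ runs from a source to $R$. The set of points flowing
to a sink is therefore the open set
\[
W^-=\Sigma\setminus\Big(R\cup C^+\cup\bigcup_\alpha\alpha_+\Big).
\]
With $W^+=\sigma(W^-)$ we have
\begin{equation}\label{coverSigma}
W^-\cup W^+=\Sigma\setminus R,\qquad W^-\cap W^+=\tS .
\end{equation}

\paragraph{The cover of $X\setminus D$.}
Removing the midline $\RR\times\{h/2\}$ cuts each strip into two open
\emph{half-strips}. Let $b\in B$ have rays $\alpha,\beta,\gamma$. Any two of
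them bound exactly one half-strip; call these $H_{\alpha\beta}$,
$H_{\beta\gamma}$, $H_{\gamma\alpha}$. The \emph{triangle} $T_b$ is the union of
$b$, its three rays and these three half-strips. It is open, and it is simply
connected because it deformation retracts onto $b\cup\alpha\cup\beta\cup\gamma$.
The triangles are pairwise disjoint, and their union $T$ satisfies
\begin{equation}\label{coverX}
S\cup T=X\setminus D,\qquad S\cap T=\text{the disjoint union of all half-strips}.
\end{equation}

The open set $U_\alpha=H_{\gamma\alpha}\cup\alpha\cup H_{\alpha\beta}$ is simply
connected and misses $B$. Let $U_\alpha^\pm$ be its lift containing
$\alpha_\pm$. The flow directs both $\alpha_-$ and $\beta_-$ away from $R$, so
it traverses $\alpha$ and $\beta$ in opposite directions along the boundary line
of $H_{\alpha\beta}$. Consequently
\begin{equation}\label{opposite}
\text{over $H_{\alpha\beta}$, the sets $U_\alpha^-$ and $U_\beta^-$ are the two
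different sheets of $\Sigma$.}
\end{equation}
Thus the sets $U^-_\alpha$ are pairwise disjoint. Together with $\tS$ they cover
$W^-\setminus C^-$.

\subsection{Transverse Connections}\label{s:transverse}

Let $\cE$ be an $\sltwo$-connection. Pull its Levelt lines back to small round
discs about the sinks, in the coordinates above; the forward flow maps these
discs into themselves. Any $x\in W^-$ flows into one of the discs after some
time $t$, and parallel transport of the Levelt line back along the flow line
gives a line in $\cE_{\pi(x)}$. This line does not depend on $t$, and the same
$t$ works for all points near $x$. We obtain a flat line subbundle
\[
\Lambda(\cE)\subset\pi^*\cE|_{W^-},
\]
with residue $-\lambda_p$ at $p_-$. It is the only flat line subbundle over
$W^-$ that agrees with the Levelt lines near the sinks.

For $x\in\tS$, the lines $\Lambda(\cE)_x$ and $\Lambda(\cE)_{\sigma x}$ in
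$\cE_{\pi(x)}$ are the continuations of the Levelt lines from the two ends of
the strip through $\pi(x)$. So the transversality condition of
\cite[\S2.6]{N} reads as follows.

\begin{defn}
An $\sltwo$-connection $\cE$ is \emph{$\Gamma$-transverse} if
$\Lambda(\cE)_x\neq\Lambda(\cE)_{\sigma x}$ for all $x\in\tS$. These connections
form a full subcategory, denoted by $\Conn^2_X(\Gamma)$.
\end{defn}

\section{Abelianisation}\label{s:ab}

We keep the notation and hypotheses of Section~\ref{s:setup}.

\begin{thm}[Nikolaev \cite{N}]\label{main}
There is a natural equivalence of categories
$\Conn^2_X(\Gamma)\simeq\Conn^1_\Sigma$.
\end{thm}

We define a category $\Wr$ and two functors
\[
\Conn^2_X(\Gamma)\xrightarrow{\ \mathsf{Lev}\ }\Wr
\xleftarrow{\ \mathsf{res}\ }\Conn^1_\Sigma .
\]
Propositions~\ref{rank1} and~\ref{rank2} give a canonical inverse to each, and
the theorem follows.

\subsection{Wronskian Data}\label{s:data}

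\begin{defn}
A \emph{Wronskian datum} $(\Lambda,w)$ consists of a line bundle $\Lambda$ on
$W^-$ with a logarithmic connection on $(W^-,C^-)$ having residue $-\lambda_p$
at $p_-$, and a flat isomorphism
\[
w:(\Lambda\otimes\sigma^*\Lambda)|_{\tS}\iso\cO_{\tS}
\]
such that $w(u,v)=-w(v,u)$ for $u\in\Lambda_x$, $v\in\Lambda_{\sigma x}$,
$x\in\tS$. The category $\Wr$ has these objects, and its morphisms are the flat
isomorphisms preserving $w$.
\end{defn}

The two functors are given by restriction:
\[
\mathsf{Lev}(\cE,M)=\big(\Lambda(\cE),\,M|_{\Lambda(\cE)\otimes\sigma^*\Lambda(\cE)}\big),
\qquad
\mathsf{res}(\cL,\mu)=\big(\cL|_{W^-},\,\mu|_{\tS}\big).
\]
In the first formula, the pairing is nondegenerate over $\tS$ exactly because
$\cE$ is transverse.

\subsection{Odd Connections from Wronskian Data}\label{s:rank1}

\begin{prop}\label{rank1}
The functor $\mathsf{res}:\Conn^1_\Sigma\to\Wr$ is an equivalence.
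\end{prop}

\begin{proof}
Let $(\Lambda,w)\in\Wr$. Using the cover \eqref{coverSigma}, define $\cL$ on
$\Sigma\setminus R$ by
\begin{equation}\label{glueL}
\cL|_{W^-}=\Lambda,\qquad \cL|_{W^+}=\sigma^*\Lambda^\vee,\qquad
\text{glued over $\tS$ by } u\mapsto w(u,\cdot\,).
\end{equation}
Its residue at $p_\pm$ is $\pm\lambda_p$. For $x\in W^+$,
$f\in\cL_x=\Lambda_{\sigma x}^\vee$ and $v\in\cL_{\sigma x}=\Lambda_{\sigma x}$,
put
\[
\mu(f,v)=f(v),\qquad \mu(v,f)=-f(v).
\]
These formulas define $\mu$ over $W^+$ and over $W^-$ respectively. Over $\tS$
both reduce to $w$, because $w$ is skew. So $\mu$ is a flat nondegenerate skew
pairing on $\Sigma\setminus R$.

Such a pairing forces monodromy $-1$ around each point of $R$ (cf.\ \cite{HN}).
Indeed, take a point $x$ on a small $\sigma$-invariant circle about it. Let
$P:\cL_x\to\cL_{\sigma x}$ and $P':\cL_{\sigma x}\to\cL_x$ be the anticlockwise
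transports along the two halves of the circle, which $\sigma$ exchanges. For
$0\ne u\in\cL_x$, flatness and skewness give
\[
\mu(u,Pu)=\mu(Pu,P'Pu)=-\mu(P'Pu,Pu),
\]
so $P'Pu=-u$. By Lemma~\ref{ext}(1), $\cL$ extends over $R$ with residue
$-\frac12$. Then $\cL\otimes\sigma^*\cL$ and $\cO_\Sigma(R)$ both have residue
$-1$ along $R$, and $\mu$ extends to an isomorphism between them by
Lemma~\ref{ext}(2). This construction is a functor $\Wr\to\Conn^1_\Sigma$, and
$\mathsf{res}(\cL,\mu)=(\Lambda,w)$.

Conversely, suppose $(\Lambda,w)=\mathsf{res}(\cL',\mu')$. Define $\cL'\to\cL$
to be the identity over $W^-$ and $u\mapsto\mu'(u,\cdot\,)$ over $W^+$. By
\eqref{glueL} these agree over $\tS$. The result is a flat isomorphism over
$\Sigma\setminus R$, natural in $(\cL',\mu')$, and it extends over $R$ by
Lemma~\ref{ext}(2). It carries $\mu'$ to $\mu$ over the dense set $\tS$, hence
everywhere.
\end{proof}

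\subsection{Transverse Connections from Wronskian Data}\label{s:rank2}

\begin{prop}\label{rank2}
The functor $\mathsf{Lev}:\Conn^2_X(\Gamma)\to\Wr$ is an equivalence.
\end{prop}

\begin{proof}
Let $(\Lambda,w)\in\Wr$. We build a flat symplectic bundle on each of the two
sets in \eqref{coverX}, and glue.

\smallskip\noindent\emph{Over the strips.}
Put $\cE_S=\pi_*(\Lambda|_{\tS})$, with fibre
$\Lambda_x\oplus\Lambda_{\sigma x}$ at $\pi(x)$. It has a unique alternating
form which pairs the two summands by $w$. This form is flat and symplectic.

\smallskip\noindent\emph{Over the triangles.}
For a Stokes ray $\alpha$, let $\ell_\alpha$ be the one-dimensional space of
flat sections of $\Lambda$ over $U_\alpha^-$. For $b\in B$ with rays
$\alpha,\beta,\gamma$, put
\[
F_b=\ell_\alpha\oplus\ell_\beta\oplus\ell_\gamma .
\]
By \eqref{opposite}, the plane $\ell_\alpha\oplus\ell_\beta$ is the space of
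flat sections of $\cE_S$ over $H_{\alpha\beta}$, so it is symplectic. The same
holds for the other two coordinate planes. These three forms are the
restrictions of a unique alternating form on $F_b$. Its rank is even and
nonzero, hence equal to two. So
\[
V_b=F_b/\rad F_b
\]
is a symplectic plane. Let $\cE_T$ be the trivial connection with fibre $V_b$
over each $T_b$.

\smallskip\noindent\emph{Gluing.}
The projection $\ell_\alpha\oplus\ell_\beta\to V_b$ preserves the forms, so it
is an isomorphism of symplectic planes. Use it to glue $\cE_S$ to $\cE_T$ over
$H_{\alpha\beta}$, for every half-strip. We obtain a rank-two bundle $\cE$ on
$X\setminus D$ with a connection and a flat symplectic form $M$.

The inclusion of the summand $\Lambda_x$ for $x\in\tS$, and the maps
$\ell_\alpha\to V_b$ over the sets $U_\alpha^-$, agree on overlaps by the
definition of the gluing. They define a flat embedding
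\[
\iota:\Lambda\hookrightarrow\pi^*\cE\quad\text{over }W^-\setminus C^-,
\qquad\text{with } M(\iota u,\iota v)=w(u,v)\text{ over }\tS .
\]

\smallskip\noindent\emph{At the poles.}
The monodromy of $\cE$ around $p\in D$ has determinant $1$, and it acts on
$\iota(\Lambda)$ near $p_-$ by $e^{2\pi i\lambda_p}$. Its eigenvalues are
therefore $e^{\pm2\pi i\lambda_p}$. By Lemma~\ref{ext}(1), $\cE$ extends over
$p$ with exponents $\pm\lambda_p$. By Lemma~\ref{ext}(2), applied to $\det\cE$
and $\cO_X$, the form $M$ extends too.

The eigenline $\iota(\Lambda)$ is the Levelt line near each sink, so
$\iota(\Lambda)=\Lambda(\cE)$ on all of $W^-\setminus C^-$ by
\S\ref{s:transverse}. Since $w$ is nondegenerate, $\cE$ is transverse. We have
thus defined a functor $\Wr\to\Conn^2_X(\Gamma)$. By Lemma~\ref{ext}(2), $\iota$
extends over $C^-$ to a natural isomorphism
$(\Lambda,w)\iso\mathsf{Lev}(\cE,M)$.

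\smallskip\noindent\emph{The other composite.}
Suppose $(\Lambda,w)=\mathsf{Lev}(\cE',M')$. An element of $\ell_\alpha$ is then
a flat section of $\cE'$ over $U_\alpha$, and it extends uniquely to the simply
connected set $T_b$. Addition in $\cE'$ gives maps
\[
\cE_S\longrightarrow\cE'|_S,\qquad
F_b\longrightarrow\{\text{flat sections of $\cE'$ over $T_b$}\}.
\]
Both preserve the forms, because $w$ is the restriction of $M'$, and both are
onto, by transversality. So the first is an isomorphism. The target of the
second is symplectic, so its kernel is $\rad F_b$, and it induces an isomorphism
$\cE_T\to\cE'$ over $T_b$. Over $H_{\alpha\beta}$ both isomorphisms are addition
on $\ell_\alpha\oplus\ell_\beta$. They therefore glue to a flat symplectic
isomorphism $\cE\to\cE'$ over $X\setminus D$, natural in $(\cE',M')$. It extends
over $D$ by Lemma~\ref{ext}(2).
\end{proof}

This completes the proof of Theorem~\ref{main}.

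\subsection{The Voros Cocycle and Coordinates}\label{s:voros}

\paragraph{The abelianisation functor.}
Let $\cE\in\Conn^2_X(\Gamma)$, put $\Lambda=\Lambda(\cE)$, and let $\cL$ be the
corresponding odd connection. Over $W^+$, the map $e\mapsto M(e,\cdot\,)$
identifies $\pi^*\cE/\sigma^*\Lambda$ with $\sigma^*\Lambda^\vee$. So
\eqref{glueL} becomes
\begin{equation}\label{subquot}
\cL|_{W^-}=\Lambda,\qquad \cL|_{W^+}=\pi^*\cE/\sigma^*\Lambda,\qquad
\text{glued over $\tS$ by the projection.}
\end{equation}
In other words, $\cL$ is the continued Levelt line over each component of $\tS$.
Adjacent components are glued across $\alpha_-$ by the identity, and across
$\alpha_+$ by projection along the common Levelt line. Near $p_-$ the bundle
$\cL$ is the Levelt line, near $p_+$ it is the quotient by that line, and $\mu$
is induced by $M$. This is the recipe of \cite[\S3.1]{N}. The extension over $R$
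is unique, so our equivalence is naturally isomorphic to Nikolaev's functor
$\pi^{\mathrm{ab}}_\Gamma$.

\paragraph{The Voros cocycle.}
Over $S$ we have $\cE=\pi_*\cL$. Let $\alpha,\beta,\gamma$ be the rays at $b$ in
anticlockwise order. Continue the identification $\cE=\pi_*\cL$ from
$H_{\gamma\alpha}$ and from $H_{\alpha\beta}$ to flat isomorphisms
$\psi,\psi':\cE\to\pi_*\cL$ over $U_\alpha$. The Voros cocycle of
\cite[\S3.2]{N} is $V_\alpha=\psi'\psi^{-1}$.

\begin{prop}
We have $V_\alpha=\mathrm{id}+\Delta_\alpha$, where $\Delta_\alpha$ vanishes on
the sheet $U_\alpha^-$ and is given on the sheet $U_\alpha^+$ by parallel
transport in $\cL$ along the clockwise half-turn about the ramification point.
\end{prop}

\begin{proof}
On $\ell_\alpha$ the maps $\psi$ and $\psi'$ agree. By \eqref{subquot}, a flat
section $s$ of $\cL$ over $U_\alpha^+$ is an element of $V_b/\ell_\alpha$. Let
$s_\gamma\in\ell_\gamma$ and $s_\beta\in\ell_\beta$ represent it, so that
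$s_\gamma=s_\beta+s_\alpha$ with $s_\alpha\in\ell_\alpha$. Then
$\psi(s_\gamma)=s=\psi'(s_\beta)$, and hence $V_\alpha s=s+s_\alpha$. The
clockwise half-turn passes through $U_\alpha^+$, $U_\gamma^-$, $U_\beta^+$,
$U_\alpha^-$. On these sets the continuation of $s$ is, in turn, $s$,
$s_\gamma$, the class of $s_\gamma$ modulo $\ell_\beta$, and $s_\alpha$.
\end{proof}

\paragraph{Coordinates.}
There are $N=\frac32|B|=3|D|+6g-6$ strips. Let $t\in(\CC^\times)^D$ act on
$(\CC^\times)^N$ by multiplying the coordinate of a strip with poles $p,q$ by
$t_pt_q$.

\begin{cor}
Both categories in Theorem~\ref{main} are equivalent to the groupoid of this
action. Every object has automorphism group $\{\pm1\}$, and the isomorphism
classes are parametrised by a torus of dimension $2|D|+6g-6$.
\end{cor}

\begin{proof}
The set $W^-$ is the disjoint union of the open basins of the sinks. Each basin
is connected and simply connected, since the flow pushes any compact subset of
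it into a disc about the sink. For $(\Lambda,w)\in\Wr$, the connection
$\Lambda\otimes(\cO,d-\eta)$ on $W^-$ has no poles, so it is trivial. We may
therefore assume $\Lambda=(\cO,d+\eta)$, whose automorphisms are one constant
$t_p$ for each basin. Since $\sigma^*\eta=-\eta$, the pairing $w$ is now any
locally constant function $\tS\to\CC^\times$ with $w\circ\sigma=-w$. Choosing a
lift of each strip identifies such functions with $(\CC^\times)^N$, and the
constants $t_p$ act as stated.

If $t$ fixes a point, then $t_pt_q=t_qt_r=t_rt_p=1$ whenever $p,q,r$ are the
ends of the three rays from a zero. Hence $t_p=t_q=t_r=\pm1$, and $t=\pm1$
because $X$ is connected. The quotient torus has dimension $N-|D|$.
\end{proof}

\end{document}
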